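\documentclass[twoside, centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{On the comparison of transfer maps along the Waldhausen trace}
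\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Raptis asserts that the Waldhausen trace $A(X) \to QX_+$ carries $A$-theory transfers to Becker--Gottlieb transfers, up to weak homotopy. Lehner, Malkiewich and Naef found that this is false. We give a simpler disproof, which applies to the double covering $S^3 \to \RP^3$ and needs no formula for the trace. We then prove corrected statements. In particular, the assertion holds for all products of a given fibration with a space if and only if its analogue for topological Hochschild homology holds for that fibration.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the main theorem of Raptis \cite[Theorem 4.2]{Ra}. \emph{That theorem is false as stated, so no proof of it at full strength can be given.} In its place we offer a disproof which is simpler than the known ones, and proofs of corrected statements. We begin with the notation needed to state it.

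\medskip

\noindent Waldhausen's algebraic $K$-theory $A(X)$ of a space $X$ is related to $QX_+ = \Omega^\infty\Sigma^\infty X_+$ by two natural infinite loop maps, the unit and the trace,
$$QX_+ \xrightarrow{\eta_X} A(X) \xrightarrow{\Tr_X} QX_+,$$
whose composite is homotopic to the identity \cite{Wa2, Wa3}. A fibration $p \colon E \to B$ with homotopy finite fibers has an $A$-theory transfer $p^*$, defined by pullback, and a Becker--Gottlieb transfer $\tr_p$ \cite{BG}. The theorem in question says that for every such $p$ the square
\begin{equation} \label{square} \tag{$\ast$}
\vcenter{\xymatrix{
A(B) \ar[d]_{p^*} \ar[r]^{\Tr_B} & QB_+ \ar[d]^{\tr_p} \\
A(E) \ar[r]_{\Tr_E} & QE_+
}}
\end{equation}
commutes up to \emph{weak homotopy}. This means that its two composites become homotopic on every finite complex mapping to $A(B)$. It would follow that they agree on homotopy groups.

\medskip

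The earlier work on \eqref{square} is as follows.
\begin{itemize}
\item[(A)] The square commutes after precomposition with $\eta_B$ (Lind--Malkiewich \cite{LM}; see also \cite{CCRY}).
\item[(B)] Raptis \cite{Ra} deduced the general assertion from (A) and the formula $\tr_{p \circ q} \simeq \tr_q \circ \tr_p$ of Klein--Malkiewich \cite{KM}. Carmeli and Cnossen later found a mistake in the proof of this formula (see \cite{KM2}). What \cite{Ra} establishes is therefore an implication.
\item[(C)] Both the formula and the assertion are false. Lehner--Malkiewich--Naef \cite{LMN} showed that \eqref{square} fails on $\pi_1$ for a $3$-sheeted covering. They exhibit a unit of $\ZZ[C_3 \rtimes C_{16}]$, verify that it is invertible, and use a chain-level formula for the trace to find a discrepancy of order $2$. At the same time, Naef--Stoll \cite{NS} disproved the formula in rational cohomology, using a circle bundle and $C_\infty$-algebra models.
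\end{itemize}

\medskip

We now describe our results. To $g \in \pi_1 B$ and $\alpha \in \pi_n B$, $n \geq 2$, we attach a class $\{g, \alpha\} \in \pi_n A(B)$. If $p$ is a connected finite covering and $g$ moves exactly $m$ points of the fiber, then (Theorem \ref{covering})
$$\Tr_B \{g, \alpha\} = 0 \qquad \text{and} \qquad p_* \Tr_E \, p^* \{g, \alpha\} = - m \, \overline{\alpha},$$
where $\overline{\alpha}$ is the stable class of $\alpha$. Thus \eqref{square} fails for $S^3 \to \RP^3$, even rationally. It continues to fail if $\Tr$ is replaced by any natural retraction of the unit, and $\tr_p$ by any map at all. The same construction gives a counterexample which is a smooth $S^2$-bundle over $S^2 \times S^3$ (Proposition \ref{sphere-bundle}).

The closest earlier work is \cite{LMN}, where the square is likewise tested on a finite covering and on the class of a unit, whose transfer is a matrix. The simplification comes from using units $1 + f$ of the spherical group ring with $f$ of \emph{positive degree}. They are automatically invertible, and their classes in $K$-theory are additive in $f$. We are therefore free to choose $f$ so that the trace vanishes by naturality, and the transfer can be read off from the diagonal of a matrix. Such units are classical. They appear in Waldhausen's computation of the first relative $K$-group \cite{Wa1}, and the classes we use are related to the second obstruction of Hatcher--Wagoner \cite{HW} and to the quadratic part of the $A$-theory of a suspension \cite{CCGH}. The disproof uses none of these results, and none of (A)--(C).

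On the positive side, we show that \eqref{square} commutes up to weak homotopy for all the fibrations $p \times \Id_Y$ if and only if the analogous square for topological Hochschild homology (THH) does so for $p$ (Theorem \ref{corrected}). It is noted in \cite[5.2]{Ra} that the THH square fails in general. Theorem \ref{corrected} shows that every such failure is visible in $A$-theory after multiplying by $S^3$. We also record two consequences of \cite{LM}: the square always commutes on the source of the assembly map, and a modified trace makes it commute for all finite coverings.

\medskip

\noindent \textbf{Organization of the paper.} Section 2 constructs the classes $\{\beta, \alpha\}$. Section 3 computes their traces and transfers, which completes the disproof. Section 4 contains the positive results. In Section 5 we return to the composition formula in (B) and state what is left open.

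\section{Endomorphisms and classes in $A$-theory}

\subsection{Recollections}
We use the description of $A$-theory by parametrized spectra. Spaces are regarded as $\infty$-groupoids, and $\Sph[X]$ denotes $\Sigma^\infty X_+$. For $x \in X$, let $P_x = x_! \Sph$ be the fiberwise suspension spectrum of the retractive space $X \sqcup \{x\}$. Let $\C(X)$ be the stable $\infty$-category of spectra over $X$ generated by the objects $P_x$ under finite colimits and desuspensions. Then $A(X) = K(\C(X))$, and we write $\bA(X)$ for the corresponding spectrum. For $X$ based and connected, $\C(X)$ is the $\infty$-category of finite $\Sph[\Omega X]$-modules.

A map $h \colon X \to Y$ induces an exact functor $h_!$, with $h_! P_x \simeq P_{h(x)}$ naturally in $x$, and hence a map $h_* \colon A(X) \to A(Y)$. The restriction of the unit $\eta_X$ to $X \subset QX_+$ is the composite
\begin{equation} \label{unit}
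X \xrightarrow{\ x \mapsto P_x \ } \C(X)^{\simeq} \longrightarrow A(X),
\end{equation}
where $\C^\simeq$ denotes the space of objects and equivalences of $\C$.

We identify the homotopy groups of an infinite loop space at different basepoints by translation. This agrees with transport along any path between them. The image of $\alpha \in \pi_n(X,x)$ in $\pi_n QX_+$ is denoted by $\overline{\alpha}$.

\subsection{The class of an endomorphism}
Let $M$ be an object of a small stable $\infty$-category $\C$. The groups $\End_k(M) = \pi_k(\map(M,M), 0)$ form a graded ring under composition, and exact functors induce ring homomorphisms.

A based map $F \colon S^n \to (\C^\simeq, M)$, $n \geq 1$, is a family of objects of $\C$. Its monodromy is the adjoint map $S^{n-1} \to \Aut(M) \subset \map(M,M)$. Subtracting the identity of $M$ from the monodromy gives an element
$$z(F) \in \End_{n-1}(M).$$
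This construction commutes with exact functors and direct sums, and it vanishes on constant families. Since $\Aut(M)$ is a union of components of $\map(M,M)$, it defines an isomorphism $z \colon \pi_n(\C^\simeq, M) \cong \End_{n-1}(M)$ for $n \geq 2$.

\begin{definition}
For $k \geq 1$ and $f \in \End_k(M)$, let $\langle f \rangle \in \pi_{k+1} K(\C)$ be the image of $z^{-1}(f)$ under the canonical map $\C^\simeq \to K(\C)$. In other words, $\langle f \rangle$ is the class of the family with monodromy $1 + f$.
\end{definition}

\begin{lemma} \label{matrix}
Let $k \geq 1$, $f \in \End_k(M)$ and $f' \in \End_k(M')$.
\begin{itemize}
\item[(a)] The class $\langle f \rangle$ is additive in $f$, and $\Phi_* \langle f \rangle = \langle \Phi f \rangle$ for every exact functor $\Phi$.
\item[(b)] We have $\langle f \oplus f' \rangle = \langle f \rangle + \langle f' \rangle$, and $\langle u f u^{-1} \rangle = \langle f \rangle$ for every equivalence $u \colon M \to M'$.
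\item[(c)] If $M = M_1 \oplus \dots \oplus M_d$ with mutually equivalent summands, and $f$ has matrix $(f_{ij})$, then $\langle f \rangle = \sum_i \langle f_{ii} \rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $z$ is a natural isomorphism of groups. The first claim of (b) holds because $\C^\simeq \to K(\C)$ takes direct sums to sums. For the second, $z^{-1}(ufu^{-1})$ is the transport of $z^{-1}(f)$ along the path $u$, and transport does not change a class in $\pi_{k+1}K(\C)$.

For (c), use (b) to identify all the summands with one object $N$, and let $e_{ij}$ denote the matrix units. For $a \in \End_k(N)$ and $i \neq j$, we have
$$(1 + e_{ij}) \, (a e_{jj}) \, (1 + e_{ij})^{-1} = a e_{jj} + a e_{ij}.$$
Hence $\langle a e_{ij} \rangle = 0$ by (a) and (b). So only the diagonal part of $f$ contributes, and (b) gives the formula.
\end{proof}

\subsection{The classes $\{\beta, \alpha\}$}
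For $\alpha \in \pi_n(X,x)$, $n \geq 1$, let $z_\alpha \in \End_{n-1}(P_x)$ be the value of $z$ on the family $s \mapsto P_{\alpha(s)}$. By \eqref{unit},
\begin{equation} \label{linear}
\langle z_\alpha \rangle = \eta_X(\overline{\alpha}) \qquad \text{for } n \geq 2.
\end{equation}

\begin{definition}
For $\beta \in \pi_k(X,x)$ and $\alpha \in \pi_n(X,x)$, with $k \geq 1$ and $n \geq 2$, set
$$\{\beta, \alpha\} = \langle z_\beta \, z_\alpha \rangle \in \pi_{k+n-1} A(X).$$
\end{definition}

By Lemma \ref{matrix}(a), this class is natural for based maps, and it is zero if $\alpha$ or $\beta$ is trivial.

\section{$A$-theory transfer maps and the kernel of the trace}

\subsection{Recollections}
For a fibration $p \colon E \to B$ with homotopy finite fibers $E_b$, the $A$-theory transfer is induced by the pullback functor $p^* \colon \C(B) \to \C(E)$. The pullback of the retractive space $B \sqcup \{b\}$ is $E \sqcup E_b$. So we have the base change equivalence
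\begin{equation} \label{base-change}
p^* P_b \simeq \hocolim_{e \in E_b} P_e, \qquad \text{naturally in } b \in B.
\end{equation}
All that we use about the trace in this section is that the homomorphisms $\Tr_X \colon \pi_* A(X) \to \pi_* QX_+$ are natural in $X$ and left inverse to $\eta_X$.

\subsection{Finite coverings}

\begin{proposition} \label{trace-zero}
The classes $\{\beta, \alpha\}$ lie in the kernel of $\Tr_X$.
\end{proposition}
\begin{proof}
By naturality, we may take $X = S^k \vee S^n$, with $\beta$ and $\alpha$ the inclusions. Each of the projections $X \to S^k$ and $X \to S^n$ kills one of $\alpha$ and $\beta$. So each of them kills $\{\beta, \alpha\}$, and therefore its trace. But $\Sph[X] \simeq \Sph \vee \Sigma^k \Sph \vee \Sigma^n \Sph$, so the two projections are jointly injective on $\pi_* QX_+$.
\end{proof}

\begin{theorem} \label{covering}
Let $p \colon E \to B$ be a finite covering of path-connected spaces. Let $\alpha \in \pi_n(B,b)$, $n \geq 2$, and suppose that $g \in \pi_1(B,b)$ moves exactly $m$ points of $E_b$. Then, in $\pi_n QB_+$,
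$$\Tr_B \{g, \alpha\} = 0 \qquad \text{and} \qquad p_* \Tr_E \, p^* \{g, \alpha\} = - m \, \overline{\alpha}.$$
\end{theorem}
\begin{proof}
The first equation is Proposition \ref{trace-zero}. By \eqref{base-change}, $p^* P_b \simeq \bigoplus_{e \in E_b} P_e$, naturally in $b$. We compute the matrices of $p^* z_\alpha$ and $p^* z_g$ in this decomposition.

Since $n \geq 2$, the map $\alpha$ has a lift $\alpha_e$ based at each $e \in E_b$. The family $p^* P_{\alpha(s)}$ is the direct sum of the families $P_{\alpha_e(s)}$. Thus $p^* z_\alpha$ is diagonal, with entries $z_{\alpha_e}$.

The monodromy along $g$ carries the summand $P_e$ to the summand $P_{ge}$, where $ge$ is the endpoint of the lift $g_e$ of $g$ that starts at $e$. Subtracting the identity, we see that the diagonal entry of $p^* z_g$ at $e$ is $-1$ if $ge \neq e$, and $z_{g_e}$ if $ge = e$.

Lemma \ref{matrix} and \eqref{linear} now give
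$$p^* \{g, \alpha\} = \big\langle (p^* z_g)(p^* z_\alpha) \big\rangle = \sum_{ge = e} \{g_e, \alpha_e\} - \sum_{ge \neq e} \eta_E(\overline{\alpha_e}).$$
By Proposition \ref{trace-zero}, the trace of this class is $-\sum_{ge \neq e} \overline{\alpha_e}$. Finally, $p_* \overline{\alpha_e} = \overline{\alpha}$ for every $e$.
\end{proof}

\begin{corollary} \label{false}
Let $p \colon E \to B$ be a finite covering of path-connected spaces with at least two sheets. Suppose that the Hurewicz map $\pi_n B \to H_n(B; \mathbb{Q})$ is non-zero for some $n \geq 2$. Then \eqref{square} does not commute on $\pi_n(-) \otimes \mathbb{Q}$, nor does it commute with any other map in place of $\tr_p$.
\end{corollary}
\begin{proof}
Choose $\alpha$ with non-zero Hurewicz image, so that $\overline{\alpha}$ has infinite order. Since $E$ is connected, some $g$ acts non-trivially on the fiber. By Theorem \ref{covering}, the class $\{g, \alpha\}$ is killed by $\Tr_B$, while its image under $\Tr_E \, p^*$ has infinite order.
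\end{proof}

\begin{example} \label{RP3}
The corollary applies to $p \colon S^3 \to \RP^3$, with $n = 3$ and $\alpha = [p]$. It also applies, for each $n \geq 2$, to the connected double covering of $S^1 \times S^n$. Each of these examples contradicts \cite[Theorem 4.2]{Ra}. The class $\{g, \alpha\}$ lies in the kernel of the trace, which is the Whitehead summand of $\pi_n A(B)$, so they contradict \cite[Corollary 4.3]{Ra} as well.
\end{example}

\subsection{A simply connected example}
Restricting to simply connected spaces does not repair the assertion.

\begin{proposition} \label{sphere-bundle}
Let $H$ be the Hopf line bundle over $S^2$, and let $p \colon E \to B = S^2 \times S^3$ be the bundle whose fiber over $(x,y)$ is the one-point compactification $S^{H_x}$. Then \eqref{square} does not commute on $\pi_4$.
\end{proposition}
\begin{proof}
Let $\beta \in \pi_2 B$ and $\alpha \in \pi_3 B$ be the inclusions of the factors, and let $r \colon E \to S^3$ be the projection. By Proposition \ref{trace-zero}, it is enough to show that $r_* p^* \{\beta, \alpha\}$ has non-zero trace. Put $\Phi = r_! p^*$. By \eqref{base-change}, and using the section at infinity,
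$$\Phi P_{(x,y)} \simeq \Sph[S^{H_x}] \wedge P_y \simeq P_y \oplus (S^{H_x} \wedge P_y),$$
naturally in $(x,y)$.

Letting $y$ vary gives $\Phi z_\alpha = z_\iota \oplus \Sigma^2 z_\iota$, where $\iota \in \pi_3 S^3$ is the identity. Letting $x$ vary gives $\Phi z_\beta = 0 \oplus (h \cdot 1)$, where $h \in \pi_1 \Sph$ is the image of the clutching function of $H$ under the $J$-homomorphism. This is the stable class of the Hopf map. Since $\Sigma^2$ induces the identity on $K$-groups \cite[1.6.2]{Wa3}, Lemma \ref{matrix} yields $\Phi_* \{\beta, \alpha\} = \langle h z_\iota \rangle$.

The element $h z_\iota$ is obtained by precomposing $z_\iota$ with the Hopf map $S^3 \to S^2$. It therefore equals $z_\gamma$, where $\gamma \in \pi_4 S^3$ is the suspended Hopf map. By \eqref{linear}, the trace of $\langle z_\gamma \rangle$ is $\overline{\gamma}$, which is non-zero.
\end{proof}

\section{Comparison of transfer maps}

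\subsection{Preliminaries on THH}
Let $LX$ be the free loop space of $X$, let $c \colon X \to LX$ be the inclusion of the constant loops, and let $\ev \colon LX \to X$ be evaluation at the basepoint. We use the following standard facts (see \cite{BGT, CCRY, LM}).
\begin{itemize}
\item[(i)] The cyclic bar construction gives an equivalence $\THH(\C(X)) \simeq \Sph[LX]$ of functors on the $\infty$-category of spaces, compatible with products.
\item[(ii)] The Dennis trace $K \to \THH$ is a natural transformation of functors on small stable $\infty$-categories. It gives a map $D_X \colon \bA(X) \to \Sph[LX]$, and $\Tr_X \simeq \ev \circ D_X$.
\item[(iii)] The functor $p^*$ induces the free loop transfer $\tau_p \colon \Sph[LB] \to \Sph[LE]$. Since THH is symmetric monoidal, $\tau_{p \times \Id_Y} \simeq \tau_p \wedge \Id_{\Sph[LY]}$.
\end{itemize}
We also use that $p^*$ and $\tr_p$ are natural for pullbacks of fibrations, and the following result.

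\begin{theorem}[Lind--Malkiewich \cite{LM}] \label{LM}
Let $p \colon E \to B$ be a fibration with homotopy finite fibers. Then $\tr_p \simeq \ev \circ \tau_p \circ c$. If $p$ is a finite covering, then $\tau_p$ is the Becker--Gottlieb transfer of the covering $Lp \colon LE \to LB$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.2 and Corollary 1.5]{LM}.
\end{proof}

The THH analogue of \eqref{square} is the square
\begin{equation} \label{THH-square} \tag{$\ast\ast$}
\vcenter{\xymatrix{
QLB_+ \ar[d]_{\tau_p} \ar[r]^{\ev} & QB_+ \ar[d]^{\tr_p} \\
QLE_+ \ar[r]_{\ev} & QE_+.
}}
\end{equation}
The defects of the two squares are the maps of spectra
$$\Delta_p = \Tr_E \circ p^* - \tr_p \circ \Tr_B \qquad \text{and} \qquad \delta_p = \ev \circ \tau_p - \tr_p \circ \ev.$$
From (ii), (iii) and Theorem \ref{LM} we obtain
\begin{equation} \label{defects}
\Delta_p \simeq \delta_p \circ D_B, \qquad \delta_p \circ c \simeq 0, \qquad \delta_{p \times \Id_Y} \simeq \delta_p \wedge \ev_Y.
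\end{equation}

\subsection{Two unconditional statements}

\begin{proposition} \label{assembly}
For every fibration $p \colon E \to B$ with homotopy finite fibers, the square \eqref{square} commutes up to homotopy, as a diagram of spectra, after precomposition with the assembly map $a \colon \Sph[B] \wedge \bA(*) \to \bA(B)$.
\end{proposition}
\begin{proof}
Assembly maps commute with natural transformations, and the assembly map of the functor $X \mapsto \Sph[LX]$ is $c$. So $D_B \circ a \simeq c \circ (\Id \wedge D_*)$, and $\Delta_p \circ a \simeq 0$ by \eqref{defects}.
\end{proof}

The same formula shows that $D_X \circ \eta_X \simeq c$. Let $L_0 X \subset LX$ be the union of the components of null-homotopic loops. Using the projection onto the corresponding wedge summand, define
$$\Tr^0_X \colon \bA(X) \xrightarrow{D_X} \Sph[LX] \longrightarrow \Sph[L_0 X] \xrightarrow{\ev} \Sph[X].$$
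This is again a retraction of the unit.

\begin{proposition} \label{modified}
For every finite covering $p \colon E \to B$, we have $\Tr^0_E \circ p^* \simeq \tr_p \circ \Tr^0_B$ as maps of spectra.
\end{proposition}
\begin{proof}
A loop in $E$ is null-homotopic exactly when its image in $B$ is, and every lift of a null-homotopic loop is closed. Hence the part of the covering $Lp$ over $L_0 B$ is $L_0 E \to L_0 B$, and this is the pullback of $p$ along $\ev \colon L_0 B \to B$. The claim follows from $D_E \circ p^* \simeq \tau_p \circ D_B$, the second part of Theorem \ref{LM}, and the naturality of the Becker--Gottlieb transfer for pullbacks.
\end{proof}

This is consistent with Section 3, because $\Tr^0$ is not natural for all maps: an essential loop may have a null-homotopic image.

\subsection{The corrected theorem}
Let $\epsilon \colon \Sph[S^3] \to \Sigma^3 \Sph$ be the projection onto the reduced summand, and consider the natural map
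$$\rho_X \colon \bA(X \times S^3) \xrightarrow{D} \Sph[LX] \wedge \Sph[LS^3] \xrightarrow{\Id \wedge (\epsilon \circ \ev)} \Sigma^3 \Sph[LX].$$
It is known from the work of Waldhausen \cite{Wa2} and Goodwillie \cite{Go} that free loop spaces appear when $A$-theory is stabilized. We need only the following unstable statement, which we prove directly.

\begin{proposition} \label{section}
For every space $X$, the map $\rho_X$ has a section up to homotopy.
\end{proposition}
\begin{proof}
Let $L_k S^1$ be the space of loops of degree $k$. By the Hurewicz theorem, $\pi_3 \Sigma^3 \Sph[LS^1] \cong H_0(LS^1)$ is free abelian on the classes $\ell_k$ of these components. We first find $\xi \in \pi_3 A(S^1 \times S^3)$ with $\rho_{S^1}(\xi) = \ell_1$.

The Pontryagin ring of $\Omega S^3$ is the tensor algebra on one class of degree $2$ \cite{BS}. So $R = \Sph[\Omega S^3]$ is the free associative ring spectrum on a class $v \in \pi_2 R$. Giving $v$ weight $1$ makes $R \simeq \bigvee_{k \geq 0} \Sigma^{2k} \Sph$ a free graded ring spectrum. We grade $R' = \Sph[\Omega(S^1 \times S^3)] \simeq R[t^{\pm 1}]$ by the exponent of $t$ alone. By freeness, $v \mapsto tv$ defines a map of graded ring spectra $\varphi \colon R \to R'$. On underlying ring spectra, $\varphi$ is a section of the map $R' \to R$ induced by the projection $S^1 \times S^3 \to S^3$. Let $\iota \in \pi_3 S^3$ be the identity, and put
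$$\xi = \varphi_* \eta_{S^3}(\overline{\iota}) \in \pi_3 K(R') = \pi_3 A(S^1 \times S^3).$$

The cyclic bar construction of a graded ring spectrum splits according to total weight. The weight $0$ part of $\THH(R)$ is $\Sph$. Its weight $k$ part is a wedge of $2k$-spheres in each simplicial degree, so it has no homology below degree $2k$. Thus $H_3(\THH(R))$ lies entirely in weight $1$. The weight $1$ part of $\THH(R')$ is $\Sph[L_1 S^1 \times LS^3]$. By naturality of the Dennis trace for $\varphi$, the Hurewicz image of $D(\xi)$ lies in the homology of this summand. Therefore $\rho_{S^1}(\xi) = j \ell_1$ for some $j \in \ZZ$. The map $S^1 \to *$ sends $\xi$ to $\eta_{S^3}(\overline{\iota})$, and $\epsilon \, \Tr_{S^3} \, \eta_{S^3}(\overline{\iota}) = \epsilon(\overline{\iota}) = 1$. Hence $j = 1$.

Now let $X$ be arbitrary. For a functor $F$ from spaces to spectra, functoriality gives a map $\Sph[LX] \wedge F(S^1) \to F(X)$, natural in $F$. So each element of $\pi_3 F(S^1)$ determines a map $\Sigma^3 \Sph[LX] \to F(X)$. Let $\sigma$ be the map determined by $\xi$, for $F = \bA(- \times S^3)$. Then $\rho_X \circ \sigma$ is the map determined by $\ell_1$, for $F = \Sigma^3 \Sph[L-]$. This is the identity, since $\ell_1$ is represented by the identity loop of $S^1$.
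\end{proof}

\begin{theorem} \label{corrected}
For a fibration $p \colon E \to B$ with homotopy finite fibers, the following are equivalent.
\begin{itemize}
\item[(a)] For every space $Y$, the square \eqref{square} for $p \times \Id_Y$ commutes up to weak homotopy.
\item[(b)] The square \eqref{square} for $p \times \Id_{S^3}$ commutes up to weak homotopy.
\item[(c)] The square \eqref{THH-square} for $p$ commutes up to weak homotopy.
\end{itemize}
The three conditions obtained by deleting the word ``weak'' are also equivalent.
\end{theorem}
\begin{proof}
By adjunction, each square commutes up to weak homotopy exactly when its defect vanishes on every map out of $\Sph[K]$, for every finite complex $K$. We replace $LB$ by a CW model. Since $\Sph[K]$ is compact, (c) says that $\delta_p$ vanishes on $\Sph[K']$ for every finite subcomplex $K' \subset LB$.

Clearly (a) implies (b). Assume (b), and let $\sigma$ be a section of $\rho_B$. By \eqref{defects},
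\begin{equation} \label{recover}
(\Id \wedge \epsilon) \circ \Delta_{p \times \Id_{S^3}} \circ \sigma \ \simeq \ \Sigma^3 \delta_p \circ \rho_B \circ \sigma \ \simeq \ \Sigma^3 \delta_p.
\end{equation}
For $K' \subset LB$ finite, $\Sigma^3 \Sph[K']$ is a retract of $\Sph[K' \times S^3]$. So the left side of \eqref{recover} vanishes on it, by (b). This proves (c).

Assume (c), and consider a map $\Sph[K] \to \bA(B \times Y)$ with $K$ finite. By compactness, its composite with $D$ factors through $\Sph[K'] \wedge \Sph[LY]$ for some finite $K' \subset LB$. The map $\delta_p \wedge \ev_Y$ vanishes there, so \eqref{defects} gives (a).

Without the word ``weak'', the defects are tested on $\Sph[K]$ for all CW complexes $K$, and (c) says that $\delta_p \simeq 0$. The same proof then applies with $K' = LB$.
\end{proof}

\begin{example}
For $p \colon F \to *$, the map $c$ of the base is an equivalence, so $\delta_p \simeq 0$ by \eqref{defects}. Hence \eqref{square} commutes up to homotopy for every trivial fibration $F \times Y \to Y$ with $F$ homotopy finite.
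\end{example}

\section{Final Remarks}

\subsection{Composites of Becker--Gottlieb transfers}
Our classes locate the failure of the formula in (B). We follow the method of \cite{LMN}, where the argument of \cite{Ra} is run backwards.

Let $p \colon E \to B$ be $S^3 \to \RP^3$, and let $\zeta = \{g, \alpha\}$ be the class of Example \ref{RP3}. The derived space of self-maps of the retractive space $B \vee S^N$ is $\Omega^N \Sigma^N (\Omega B_+)$. By the Freudenthal theorem, for $N$ large and even, $1 + z_g z_\alpha$ is realized by the monodromy of a family of such retractive spaces over $S^3$. This family is a fibration $q \colon W \to S^3$ with fiber $B \vee S^N$, together with a map $r \colon W \to B$. By \eqref{base-change}, the family $s \mapsto r_! q^* P_s$ is the sum of a constant family and the family with monodromy $1 + \Sigma^N(z_g z_\alpha)$. Hence $r_* q^* \eta_{S^3}(\overline{\iota}) = \zeta$.

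Let $p' \colon W' \to W$ be the pullback of $p$ along $r$, and let $r' \colon W' \to E$ be the projection. Apply (A) to $q$ and to $q \circ p'$, and use naturality for pullbacks. This gives
$$r'_* \, \tr_{p'} \, \tr_q (\overline{\iota}) = \tr_p \, \Tr_B (\zeta) = 0, \qquad r'_* \, \tr_{q \circ p'} (\overline{\iota}) = \Tr_E \, p^* (\zeta).$$
The second class has infinite order. So the composition formula fails rationally even when the upper map is a double covering.

\subsection{Further questions}
Theorem \ref{corrected} characterizes the fibrations for which the assertion of \cite{Ra} holds after taking the product with every space. For a single fibration, condition (c) is sufficient, but we do not claim that it is necessary. By \eqref{defects}, what matters there is the restriction of $\delta_p$ along the Dennis trace of $B$ itself. We also leave open whether some choice of retractions of the unit is compatible with all transfers. Proposition \ref{modified} gives such a choice for finite coverings, and Section 3 shows that none can be natural for all maps.

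\end{document}
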